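\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\eps}{\epsilon}
\renewcommand{\theequation}{E\arabic{equation}}

\begin{document}
\setcounter{tocdepth}{1}
\title[Reflective systems and Kac-Moody superalgebras]
{On the correspondence of reflective systems and Kac-Moody superalgebras of arbitrary type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\textsc{Abstract}
\end{center}
A. Shaviv proved that every irreducible affine generalized root system is a quotient of the set of real roots of a symmetrizable Kac-Moody superalgebra of finite or affine type. We extend this correspondence to indefinite type. The kernel of the form may now have any dimension, and the system need not be finite modulo the kernel. Under a necessary discreteness condition, we show that such a system comes from a Kac-Moody superalgebra if and only if its irreducible subsystems generated by at most three non-isotropic roots do. Outside dimension two this amounts to a single sign condition on $3\times3$ Cartan determinants. No base or positive system is assumed, and in indefinite type the result holds without symmetrizability.

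\tableofcontents

\section{Introduction}

The root systems of several families of Lie structures can be recognized from axioms about reflections. For finite dimensional simple Lie algebras this goes back to W. Killing and E. Cartan, and for affine Lie algebras to I.G. Macdonald \cite{M}. V. Serganova \cite{Se} added an axiom for isotropic roots and obtained the basic classical Lie superalgebras. A. Shaviv \cite{Sh} then introduced affine generalized root systems (AGRSs). He proved that each irreducible AGRS is a quotient of the set of real roots of a symmetrizable Kac-Moody superalgebra of finite or affine type.

Two of the axioms of an AGRS $R\subset V$ limit its size: the kernel $K$ of the form is a line, and the image $cl(R)$ of $R$ in $V/K$ is finite. The first restriction was removed by M. Gorelik and Shaviv \cite{GS} and, with different axioms, by M. Yousofzadeh \cite{Y}. By \cite{GS} the second is automatic if $R$ is irreducible and has an isotropic root. Without isotropic roots there are many systems with $cl(R)$ infinite, and these classifications do not cover them. They include the real roots of all symmetrizable Kac-Moody superalgebras of indefinite type.

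The descriptions of indefinite type that we know of start from a set of simple or positive roots: see R.V. Moody and A. Pianzola \cite{MP}, N. Bardy \cite{Ba}, and, for subsystems in the super case, Gorelik and V.G. Kac \cite[Appendix B]{GK}. The reflection systems of O. Loos and E. Neher \cite{LN} need no such data, but they form a much larger class.

We keep only the reflection axioms of \cite{Sh}, and call the resulting objects {\em reflective systems} (Definition \ref{defrefl}). The {\em rank} of such a system is $\dim V/K$. We say that it is {\em of Kac-Moody type} if it is a quotient of the set of real roots of an indecomposable symmetrizable Kac-Moody superalgebra. Superalgebras without isotropic real roots are allowed to have infinitely many simple roots. Which irreducible reflective systems are of Kac-Moody type?

The answer can be read off from triples of roots. For non-isotropic roots put $\alpha^\vee=2(\alpha,-)/(\alpha,\alpha)$ and $\nu(\alpha,\beta)=\alpha^\vee(\beta)\beta^\vee(\alpha)$, and consider the following conditions.
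\begin{itemize}
\item[(S)] $\nu(\alpha,\beta)\geq0$ for all non-isotropic roots $\alpha,\beta$.
\item[(T)] If non-isotropic roots $\beta_1,\beta_2,\beta_3$ are linearly independent over $\QQ$ and $\nu(\beta_i,\beta_j)\geq4$ for all $i\neq j$, then $\det\big(\beta_i^\vee(\beta_j)\big)<0$.
\item[(D)] For every non-isotropic root $\alpha$, the group generated by $(R-\alpha)\cap K$ is finitely generated.
\end{itemize}
Condition (D) weakens the discreteness axiom of \cite{Sh}. It holds whenever $\ZZ R$ is finitely generated.

\begin{thm}\label{thm1}
For an irreducible reflective system $R\subset V$ of finite rank the following are equivalent:
\begin{enumerate}
\item $R$ is of Kac-Moody type;
\item $R$ satisfies {\rm (S)}, {\rm (T)} and {\rm (D)};
\item $R$ satisfies {\rm (D)}, and every irreducible subsystem generated by at most three non-isotropic roots is of Kac-Moody type.
\end{enumerate}
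Moreover, {\rm (T)} implies {\rm (S)} unless $\dim V=2$, and {\rm (S)} and {\rm (T)} together imply {\rm (D)} unless $cl(R)$ is finite.
\end{thm}

None of the three conditions can be omitted, and three roots cannot be replaced by two (see \ref{sharp}).

When $cl(R)$ is finite we reduce Theorem \ref{thm1} to the classifications of Serganova and Shaviv. The new case is that of infinite $cl(R)$. There the bilinear form is not needed, so we work with {\em root data}, in which the coroots are part of the structure (Definition \ref{defdatum}). Let $\Delta(A,\tau)$ be the set of real roots attached to a generalized Cartan matrix $A$ with set of odd indices $\tau$, and let $K_A$ be the common kernel of the coroots (see \ref{km}).

\begin{thm}\label{thm2}
The irreducible root data $R$ of finite rank that satisfy {\rm (T)} and have infinite $cl(R)$ are, up to isomorphism, exactly the quotients $\Delta(A,\tau)/N$, where $A$ is an indecomposable generalized Cartan matrix of indefinite type and finite rank, not necessarily symmetrizable, and $N$ is a subspace of $K_A$. The triple $(A,\tau,N)$ is determined by $R$ up to renumbering the simple roots.
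\end{thm}

The main point is to produce simple roots when no notion of positivity is given. We pass to limits of roots and coroots, and use (T) to choose their signs coherently. This gives a convex cone invariant under the Weyl group, and the simple roots are the walls of a chamber in the dual cone.

Several of the ideas come from elsewhere. The link between invariant cones and signs on a limit set is due to Y. Benoist \cite{Be}, and J. Danciger, F. Gu\'eritaud and F. Kassel \cite{DGK} test such signs on triples of isotropic lines. Limits of roots of Coxeter groups are studied in \cite{HLR}. The chamber argument is classical (see \cite{V}).

\subsection{Contents of this paper}
Section \ref{prelim} contains the definitions and the results we quote. In Section \ref{stepi} we show that the three conditions are necessary. Sections \ref{stepii} and \ref{stepiii} construct the cone and the simple roots, and Section \ref{stepiv} completes the proofs. Section \ref{corr} lists the resulting correspondence. Section \ref{further} treats sharpness, infinite rank, and a decision problem for intersection matrices.

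\section{Preliminaries}\label{prelim}

Let $V$ be a complex vector space, possibly of infinite dimension, with a symmetric bilinear form. We write $K$ for the kernel of the form and $cl:V\to V/K$ for the projection. If $(\alpha,\alpha)\neq0$, we put $r_\alpha(v)=v-\alpha^\vee(v)\alpha$.

\begin{defn}\label{defrefl}
A {\em reflective system} is a non-empty set $R\subset V$ such that:
\begin{itemize}
\item[(0)] $R$ spans $V$ and $R\cap K=\emptyset$;
\item[(1)] if $\alpha\in R$ is non-isotropic, then $\alpha^\vee(R)\subset\ZZ$ and $r_\alpha R=R$;
\item[(2)] if $\alpha\in R$ is isotropic, there is a bijection $r_\alpha:R\to R$ that exchanges $\alpha$ and $-\alpha$, fixes the other roots orthogonal to $\alpha$, and satisfies $r_\alpha\beta\in\{\beta\pm\alpha\}$ when $(\alpha,\beta)\neq0$.
\end{itemize}
\end{defn}

The system is {\em irreducible} if it is connected under the relation of non-orthogonality. The reflections in non-isotropic roots generate the {\em Weyl group} $W$, which acts trivially on $K$. A {\em subsystem} is a subset that is a reflective system in its span. The subsystem {\em generated} by a set $X$ of non-isotropic roots is $W_XX$, where $W_X=\langle r_\alpha:\alpha\in X\rangle$. It is irreducible if $X$ is connected. We call $R$ a {\em quotient} of $\Delta$ if $R=\pi(\Delta)$ for a linear map $\pi:\CC\Delta\to V$ that preserves the form up to a non-zero factor.

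A generalized root system (GRS) in the sense of \cite{Se} is a finite reflective system with $K=0$. An AGRS is a reflective system such that $\dim K=1$, $cl(R)$ is finite, and each fibre of $R\to cl(R)$ lies in a coset of a cyclic group.

In axiom (2) exactly one of $\beta\pm\alpha$ is a root, so $r_\alpha$ is an involution \cite[Lemma 1.11]{Se}. Indeed, put $t=(\beta,\beta)/(2(\alpha,\beta))$. If $\beta+k\alpha\in R$, then by (1) either $t+k=0$ or $(t+k)^{-1}\in\ZZ$. If both $\beta\pm\alpha$ were roots, we would have $t=0$ and $\beta\pm2\alpha\notin R$, and $r_\alpha$ would send both of them to $\beta$.

\begin{defn}\label{defdatum}
Let $V$ be a complex vector space with no form given. A {\em root datum} is a non-empty spanning set $R\subset V$ with a map $R\to V^*$, $\alpha\mapsto\alpha^\vee$, such that for all $\alpha,\beta\in R$:
\begin{itemize}
\item[(a)] $\alpha^\vee(\alpha)=2$ and $\alpha^\vee(\beta)\in\ZZ$;
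\item[(b)] $r_\alpha\beta\in R$ and $(r_\alpha\beta)^\vee=\beta^\vee\circ r_\alpha$, where $r_\alpha(v)=v-\alpha^\vee(v)\alpha$;
\item[(c)] $\alpha^\vee(\beta)$ and $\beta^\vee(\alpha)$ are both positive, both negative or both zero.
\end{itemize}
\end{defn}

Here we put $K=\bigcap_\alpha\ker\alpha^\vee$, and call $\alpha,\beta$ orthogonal if $\alpha^\vee(\beta)=0$. Then $cl$, $W$, $\nu$, rank, irreducibility and condition (T) make sense as before, all roots being regarded as non-isotropic. An isomorphism is a linear bijection that matches roots and coroots. A reflective system that has no isotropic roots and satisfies (S) is a root datum, with the same $K$.

\subsection{Kac-Moody superalgebras without isotropic real roots}\label{km}
Such a superalgebra is given by a generalized Cartan matrix $A=(a_{ij})_{i,j\in I}$ and a subset $\tau\subset I$ such that $a_{ij}$ is even for $i\in\tau$ (see \cite{K1}). We assume that $A$ is indecomposable, and allow $I$ to be infinite. Let $\CC\Pi$ have the basis $\Pi=\{\alpha_i\}_{i\in I}$, let $\alpha_i^\vee(\alpha_j)=a_{ij}$, and let $K_A=\bigcap_i\ker\alpha_i^\vee$. As in \cite{Sh,GS}, the set of real roots is
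$$\Delta(A,\tau)=W\Pi\cup W\{2\alpha_i:i\in\tau\},\qquad W=\langle r_{\alpha_i}:i\in I\rangle.$$

We say that $A$ is {\em indefinite} if some finite indecomposable principal submatrix $A_J$ is of indefinite type. Every larger finite indecomposable principal submatrix is then indefinite too. Matrices of finite or affine type have corank at most one, so an infinite $A$ of finite rank is indefinite.

We use the following facts from \cite[Chapters 3--5]{K2}. Every instance of them involves only finitely many indices.
\begin{itemize}
\item[(K1)] The coroots $(w\alpha_i)^\vee=w\alpha_i^\vee$ and $(2w\alpha_i)^\vee=\frac12w\alpha_i^\vee$ are well defined, even as formal combinations of the $\alpha_j^\vee$. Every root is positive or negative, and its coroot has the same sign. The reflection $r_{\alpha_i}$ permutes the positive roots other than $\alpha_i$ and $2\alpha_i$. Hence each $w\in W$ makes only finitely many positive roots negative.
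\item[(K2)] If $v\in\RR\Pi$ and $\alpha_i^\vee(v)\leq0$ for all $i$, then $Wv\subset v+\RR_{\geq0}\Pi$.
\item[(K3)] If $A_J$ is of indefinite type, then so is its transpose, there is $d>0$ with $A_Jd<0$, and the conditions $d\geq0$, $A_Jd\geq0$ force $d=0$. In this case there are infinitely many real roots.
\item[(K4)] A finite indecomposable $A$ with positive proper principal minors and $\det A\geq0$ is of finite or affine type. A matrix of either type has a positive semidefinite symmetrization of corank at most one, and its real roots are finite in number modulo $K_A$.
\end{itemize}

The set $\Delta(A,\tau)$ is an irreducible root datum. To check (c) we may take $\alpha$ simple, and $\beta$ positive and not proportional to $\alpha$. The root $r_\beta\alpha=\alpha-\beta^\vee(\alpha)\beta$ is negative exactly when $\beta^\vee(\alpha)>0$. Its coroot $\alpha^\vee-\alpha^\vee(\beta)\beta^\vee$ is negative exactly when $\alpha^\vee(\beta)>0$. So the two numbers are positive together, and replacing $\beta$ by $r_\alpha\beta$ shows that they are negative together.

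\subsection{Known results on systems with finite $cl(R)$}\label{known}
Let $R$ be an irreducible reflective system of finite rank, and let $\Phi=cl(R)$.
\begin{itemize}
\item[(F1)] If $R$ has an isotropic root, then $\Phi$ is finite, and every root is non-orthogonal to some isotropic root \cite[Section 2]{GS}.
\item[(F2)] If $\Phi$ is finite, then by \cite{Se} it is a GRS or one of
\begin{align*}
C(m,n)&=\{\pm\eps_i\pm\eps_{i'},\ \pm2\eps_i,\ \pm\delta_j\pm\delta_{j'},\ \pm2\delta_j,\ \pm\eps_i\pm\delta_j\},\\
BC(m,n)&=C(m,n)\cup\{\pm\eps_i,\pm\delta_j\}.
\end{align*}
Here $m,n\geq1$, $i\neq i'$, $j\neq j'$, and $\eps_1,\dots,\eps_m,\delta_1,\dots,\delta_n$ is an orthogonal basis with $(\eps_i,\eps_i)=-(\delta_j,\delta_j)=1$. The irreducible GRSs with isotropic roots are $A(m,n)$ with $(m,n)\neq(1,1)$, $B(m,n)$, $C(n)$, $D(m,n)$, $D(2,1;\lambda)$, $G(3)$ and $F(4)$. We put $A(1,1)=C(1,1)$. Every irreducible GRS other than $A(n,n)$ is the root system of a finite dimensional Kac-Moody superalgebra.
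\item[(F3)] If $R$ is an AGRS and $\Phi$ is not of type $A(n,n)$, then $R$ is the set of real roots of a symmetrizable affine Kac-Moody superalgebra \cite[Theorem 1.1]{Sh}.
\item[(F4)] An indecomposable symmetrizable Kac-Moody superalgebra with an isotropic real root is finite dimensional or affine \cite{H}. The kernel of the form on the span of its roots has dimension at most one, except for $gl(n|n)^{(1)}$ (see \cite{vdL} and \cite[Section 1]{GS}).
\end{itemize}

We need two properties that are visible in the list (F2). First, the isotropic roots of $\Phi$ form a set $W\gamma\cup-W\gamma$, and $-\gamma\in W\gamma$ unless $\Phi$ is $A(m,n)$ or $C(n)$. Second, for $A(m,n)$ with $m\neq n$ and for $C(n)$ the non-isotropic roots do not span $V/K$, so $(V/K)^W\neq0$.

Finally, let $\tilde A(n,n)$ be the root system of $gl(n+1|n+1)$. Its standard simple roots $\alpha_1,\dots,\alpha_{2n+1}$ are linearly independent, and its positive roots are the sums $\alpha_i+\dots+\alpha_j$. The set of real roots of $gl(n+1|n+1)^{(1)}$ is $\tilde A(n,n)+\ZZ\delta$, and its image modulo the kernel is $A(n,n)$.

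\section{Step i: General properties of Kac-Moody root systems}\label{stepi}

An {\em elementary move} on a linearly independent tuple of roots $(\beta_1,\dots,\beta_m)$ replaces one $\beta_j$ by $r_{\beta_i}\beta_j$. The case $i=j$ is a change of sign. Moves are reversible. They preserve the span of the tuple, the subsystem it generates, and the determinant of its {\em Cartan matrix} $(\beta_i^\vee(\beta_j))$. The next lemma is a form of a known property of reflection subgroups (see \cite{D1,MP}).

\begin{lem}\label{descent}
Every linearly independent tuple in $\Delta(A,\tau)$ can be brought by elementary moves to a tuple whose Cartan matrix is a generalized Cartan matrix.
\end{lem}
\begin{proof}
Among the tuples of positive roots that can be reached, take one with the least sum of heights. Suppose it has distinct members $\alpha,\beta$ with $a=\alpha^\vee(\beta)>0$. Then $b=\beta^\vee(\alpha)>0$. By minimality $a\operatorname{ht}\alpha\geq2\operatorname{ht}\beta$ and $b\operatorname{ht}\beta\geq2\operatorname{ht}\alpha$. In particular $ab\geq4$.

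Define roots $\gamma_k$, $k\in\ZZ$, by $\gamma_0=\beta$, $\gamma_1=\alpha$ and $\gamma_{k+1}=-r_{\gamma_k}\gamma_{k-1}$. Then $\gamma_{k+1}+\gamma_{k-1}=c_k\gamma_k$, where $c_k=a$ for odd $k$ and $c_k=b$ for even $k$. Let $h_k=\operatorname{ht}\gamma_k$. If $h_k>0$ and $c_kh_k\geq2h_{k-1}$, then
$$h_{k+1}\geq\tfrac12c_kh_k>0,\qquad c_{k+1}h_{k+1}\geq\tfrac12ab\,h_k\geq2h_k.$$
So $\gamma_k$ is positive for $k\geq1$, and by symmetry also for $k\leq0$.

The recurrence gives $r_\alpha\gamma_k=-\gamma_{2-k}$ and $r_\beta\gamma_k=-\gamma_{-k}$, so $r_\alpha r_\beta\gamma_k=\gamma_{k+2}$. On the plane of $\alpha$ and $\beta$ the map $r_\alpha r_\beta$ is not the identity, and it has determinant $1$ and trace $ab-2\geq2$. It therefore has infinite order, and the $\gamma_k$ form an infinite set. But $r_\alpha$ makes all of them negative, contrary to (K1).
\end{proof}

\begin{lem}\label{necT}
The root datum $\Delta(A,\tau)$ satisfies {\rm (T)}.
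\end{lem}
\begin{proof}
Suppose that $\beta_1,\beta_2,\beta_3$ violate (T). They lie in $\ZZ\Pi$, so their real span $U$ has dimension three. Apply Lemma \ref{descent}, and let $M=(m_{ij})$ be the Cartan matrix of the new triple. Then
\begin{align*}
0\leq\det M={}&8-2(m_{12}m_{21}+m_{13}m_{31}+m_{23}m_{32})\\
&+m_{12}m_{23}m_{31}+m_{13}m_{32}m_{21},
\end{align*}
and the last two terms are non-positive. If $m_{ij}m_{ji}\geq4$ for some $i\neq j$, it follows that $M$ is the direct sum of an affine $2\times2$ matrix and $(2)$. Otherwise all proper principal minors of $M$ are positive.

In both cases (K4) gives a positive semidefinite form of rank at least two on $U$, such that $\beta^\vee|_U=2(\beta,-)/(\beta,\beta)$ for each $\beta$ in the new triple. Elementary moves preserve this formula, so it holds for $\beta_1,\beta_2,\beta_3$. Now $\nu(\beta_i,\beta_j)\geq4$ forces equality in the Cauchy-Schwarz inequality. Thus the $\beta_i$ are proportional modulo the kernel of this form. The form then has rank one, a contradiction.
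\end{proof}

\begin{lem}\label{inj}
Let $A$ be indefinite. Then $K_A\cap\RR_{\geq0}\Pi=0$. If $\alpha,\beta\in\Delta(A,\tau)$ and $cl(\beta)=c\cdot cl(\alpha)$, then $\beta=c\alpha$. For every subspace $N\subset K_A$, the image $\Delta(A,\tau)/N$ of $\Delta(A,\tau)$ in $\CC\Pi/N$ is an irreducible root datum that satisfies {\rm (T)} and is infinite modulo its kernel.
\end{lem}
\begin{proof}
The first assertion follows from (K3), applied to a large enough $J$. For the second we may assume that $\alpha$ is simple and that $c=\alpha^\vee(\beta)/2$ is positive. Both $\beta-c\alpha$ and $r_\alpha\beta+c\alpha$ lie in $K_A$. By the first assertion $\beta$ is positive and $r_\alpha\beta$ is negative, so $\beta$ is a multiple of $\alpha$ by (K1).

In particular $cl$ is injective on $\Delta(A,\tau)$, so the coroots descend to the quotient and its image under $cl$ is infinite. A triple violating (T) in the quotient would lift to one in $\Delta(A,\tau)$.
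\end{proof}

\begin{lem}\label{finpair}
Let $R$ be a reflective system with $cl(R)$ finite, and let $\alpha,\beta\in R$ be non-isotropic. Then $\nu(\alpha,\beta)=4$ if $cl(\alpha)$ and $cl(\beta)$ are proportional, and $0\leq\nu(\alpha,\beta)\leq3$ otherwise.
\end{lem}
\begin{proof}
The first case is clear. In the second, $r_\alpha r_\beta$ acts on the plane of $cl(\alpha)$ and $cl(\beta)$ as a non-trivial element of finite order and determinant $1$. So its trace $\nu(\alpha,\beta)-2$ lies in $[-2,2)$.
\end{proof}

\begin{prop}\label{necessity}
A reflective system $R$ of finite rank and of Kac-Moody type satisfies {\rm (S)}, {\rm (T)} and {\rm (D)}.
\end{prop}
\begin{proof}
Let $R$ be a quotient of the set of real roots of $\fg$. If $\fg$ has finitely many simple roots, then $\ZZ R$ is finitely generated. If not, its Cartan matrix is indefinite, and $cl$ is injective on $R$ by Lemma \ref{inj}. This proves (D). If $\fg$ has no isotropic real roots, then (S) and (T) follow from \ref{km} and Lemma \ref{necT} by lifting roots.

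Otherwise $\fg$ is finite dimensional or affine by (F4), and Lemma \ref{finpair} gives (S). By the same lemma, a triple as in the hypothesis of (T) lifts to three linearly independent non-isotropic roots of $\fg$ that are proportional modulo the kernel. This is impossible if the kernel has dimension at most one. It is also impossible for $gl(n|n)^{(1)}$, where such roots lie in a set $\pm\alpha+\ZZ\delta$. So (T) holds.
\end{proof}

\section{Step ii: The invariant cone}\label{stepii}

In this section and the next, $R$ is an irreducible root datum of finite rank $\ell$, and $\Phi=cl(R)$ is infinite.

\begin{lem}\label{coroots}
If $\alpha,\beta\in R$ and $cl(\beta)=c\cdot cl(\alpha)$, then $c\in\{\pm\frac12,\pm1,\pm2\}$ and $\alpha^\vee=c\beta^\vee$.
\end{lem}
\begin{proof}
The numbers $\alpha^\vee(\beta)=2c$ and $\beta^\vee(\alpha)=2/c$ are integers, which gives the values of $c$. Put $\varphi=\alpha^\vee-c\beta^\vee$ and $w=r_\alpha r_\beta$. Then $\varphi(\alpha)=0$ and $w^kv\equiv v-k\varphi(v)\alpha$ modulo $K$. For $\gamma\in R$ and $k\in\ZZ$ we get
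$$\alpha^\vee(w^k\gamma)=\alpha^\vee(\gamma)-2k\varphi(\gamma),\qquad (w^k\gamma)^\vee(\alpha)=\gamma^\vee(\alpha).$$
By axiom (c) the sign of the first number does not depend on $k$. Hence $\varphi(\gamma)=0$.
\end{proof}

\subsection{Notation}\label{notation}
By Lemma \ref{coroots}, $\Phi$ is a root datum in $V/K$. Its coroots span the dual space and are integral on $\Phi$. So $E=\RR\Phi$ has real dimension $\ell$, and $\ZZ\Phi$ is a lattice in $E$. We fix a norm on $E$. Until the end of Section \ref{stepiii}, $W$ denotes the Weyl group of $\Phi$, viewed in $GL(E)$. A line contains only finitely many roots, so $W$ is infinite and $\ell\geq2$.

The $W$-module $E$, and hence $E^*$, is irreducible. Indeed, let $U\neq0$ be a submodule. If $\alpha^\vee(U)\neq0$, then $\alpha\in U$. So $U$ contains a root, and by connectedness it contains all roots.

\begin{lem}\label{fibres}
Assume {\rm (T)}. If $\alpha,\beta\in R$ and $cl(\beta)=c\cdot cl(\alpha)$, then $\beta=c\alpha$. In particular $cl:R\to\Phi$ is bijective.
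\end{lem}
\begin{proof}
The $W$-translates of $\alpha^\vee$ span $E^*$, and $\Phi$ is an infinite subset of a lattice. So $\alpha^\vee$ is unbounded on $R$, and there is $\gamma\in R$ with $\nu(\alpha,\gamma)>4$. Then $cl(\gamma)$ is not proportional to $cl(\alpha)$. By Lemma \ref{coroots}, $\nu(\beta,\gamma)=\nu(\alpha,\gamma)$ and $\nu(\alpha,\beta)=4$. The Cartan matrix of $\alpha,\beta,\gamma$ has two proportional columns, so by (T) these roots are linearly dependent. Hence $\beta=c\alpha$.
\end{proof}

\subsection{Limit pairs}\label{limits}
A {\em limit pair} is a pair $(x,f)$ of non-zero elements of $E$ and $E^*$ such that
$$x=\lim s_k\beta_k,\qquad f=\lim t_k\beta_k^\vee$$
for some distinct $\beta_k\in\Phi$ and some $s_k,t_k>0$. We call $x$ a {\em limit vector}. By compactness of spheres, every infinite subset of $\Phi$ gives a limit pair. The group $W$ acts on the set $\Lambda$ of limit pairs by $w(x,f)=(wx,f\circ w^{-1})$.

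Roots and coroots lie in lattices, so $s_k\to0$ and $t_k$ is bounded. Therefore
\begin{equation}\label{eqlim}
f(x)=0,\qquad s_kt_k\,r_{\beta_k}v\longrightarrow-f(v)x\quad(v\in E).
\end{equation}
Passing to the limit in axiom (c), we get for $(x,f),(y,g)\in\Lambda$ and $\gamma\in\Phi$
\begin{equation}\label{eqsign}
f(y)g(x)\geq0,\qquad f(\gamma)\gamma^\vee(x)\geq0.
\end{equation}

\begin{lem}\label{generic}
At least one of the following holds.
\begin{itemize}
\item[(i)] Given finitely many non-zero $v_i\in E$ and non-zero $g_j\in E^*$, there is a limit pair $(x,f)$ with all $f(v_i)$ and all $g_j(x)$ non-zero.
\item[(ii)] $\ell=2$, and $W$ permutes a set of two lines in $E$.
\end{itemize}
\end{lem}
\begin{proof}
Suppose first that every subgroup of finite index in $W$ acts irreducibly on $E$. Let $G$ be the identity component of the Zariski closure of $W$. Then $W\cap G$ has finite index in $W$ and is dense in $G$. Fix $(x,f)\in\Lambda$. None of the regular functions $w\mapsto f(w^{-1}v_i)$ and $w\mapsto g_j(wx)$ vanishes identically on $W\cap G$. Since $G$ is an irreducible variety, neither does their product. This gives (i).

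Suppose now that a subgroup $\Gamma$ of finite index acts reducibly. We may assume that $\Gamma$ is normal. Let $U\neq E$ be a simple $\Gamma$-submodule. If $\dim U\geq2$, then $U\cap r_\alpha U\supset U\cap\ker\alpha^\vee\neq0$ for every root $\alpha$. So $U$ is $W$-stable, which is impossible. Thus $U$ is a line.

The common eigenspaces of $\Gamma$ are permuted by $W$. By irreducibility their direct sum is $E$ and they are permuted transitively. If one of them had dimension at least two, the same argument would show that it is all of $E$. Then $\Gamma$ would consist of real scalars of determinant $\pm1$, and $W$ would be finite. So $W$ permutes transitively the lines spanned by a basis $e_1,\dots,e_\ell$. It remains to exclude $\ell\geq3$.

Write $\alpha_{(i)}$ for the coordinates of a root $\alpha$. If $r_\alpha$ preserves all the lines, then $\alpha$ lies on one of them, and there are only finitely many such roots. Otherwise $r_\alpha$ exchanges two lines $\RR e_i$ and $\RR e_j$. The formula $r_\alpha e_k=e_k-\alpha^\vee(e_k)\alpha$ then shows that $\alpha$ and $\alpha^\vee$ both have support $\{i,j\}$, and that
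$$\alpha^\vee(e_i)\alpha_{(i)}=\alpha^\vee(e_j)\alpha_{(j)}=1.$$
We may assume that infinitely many roots have support $\{1,2\}$. If $\ell\geq3$, by transitivity we may also assume that some root $\gamma$ has support $\{2,3\}$. Reflecting it in a root with support $\{1,2\}$ gives a root $\gamma'$ with support $\{1,3\}$.

For every $\alpha$ with support $\{1,2\}$, the displayed equalities give $\nu(\alpha,\gamma)=\nu(\alpha,\gamma')=1$. By integrality $\gamma^\vee(e_2)\alpha_{(2)}=\pm1$ and $(\gamma')^\vee(e_1)\alpha_{(1)}=\pm1$. This leaves at most four choices for $\alpha$, a contradiction.
\end{proof}

By a {\em $W$-cone} we mean a non-zero closed convex $W$-stable cone in $E$ that contains no line. By irreducibility a $W$-cone spans $E$. Also, a non-zero closed convex $W$-stable cone $\cC$ that lies in a half-space is a $W$-cone, because $\cC\cap-\cC$ is a proper submodule.

\begin{prop}\label{cone}
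If $R$ satisfies {\rm (T)}, then $E$ contains a $W$-cone.
\end{prop}
\begin{proof}
Assume first that (i) of Lemma \ref{generic} holds. For $p=(x,f)$ and $q=(y,g)$ in $\Lambda$, let $\sigma(p,q)\in\{0,\pm1\}$ be the sign of $f(y)+g(x)$. By \eqref{eqsign}, each of $f(y)$ and $g(x)$ is zero or has the sign $\sigma(p,q)$. Call $p$ and $q$ {\em opposite} if both numbers are non-zero. By (i), any finite set of limit pairs has a common opposite.

Let $p_i=(x_i,f_i)$, $i=1,2,3$, be limit pairs such that $\sigma(p_1,p_2)\neq0$ and $p_3$ is opposite to $p_1$ and $p_2$. We claim that
\begin{equation}\label{eqtriple}
\sigma(p_1,p_2)\,\sigma(p_2,p_3)\,\sigma(p_3,p_1)=-1.
\end{equation}
Let $\beta_{ik},s_{ik},t_{ik}$ be sequences defining $p_i$. For $i\neq j$ one of $f_i(x_j)$ and $f_j(x_i)$ is non-zero, say the first. Since $t_{ik}s_{jk}\to0$, we have $|\beta_{ik}^\vee(\beta_{jk})|\to\infty$. The number $\beta_{jk}^\vee(\beta_{ik})$ is then a non-zero integer of the same sign, so $\nu(\beta_{ik},\beta_{jk})\to\infty$.

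For large $k$ the Cartan determinant of $\beta_{1k},\beta_{2k},\beta_{3k}$ is therefore non-positive. Indeed, it is negative by (T) if their lifts to $R$ are independent over $\QQ$, and it is zero otherwise. Multiply row $i$ by $t_{ik}$ and column $j$ by $s_{jk}$, and let $k\to\infty$. The diagonal tends to zero, and we obtain
$$f_1(x_2)f_2(x_3)f_3(x_1)+f_2(x_1)f_3(x_2)f_1(x_3)\leq0.$$
Each term is zero or has the sign of the left side of \eqref{eqtriple}, and at least one term is non-zero. This proves the claim.

Join $p,q\in\Lambda$ by an edge if $\sigma(p,q)\neq0$. This graph is connected, since any two vertices have a common opposite. Given a closed walk $p_0,p_1,\dots,p_m=p_0$, choose $q$ opposite to all $p_i$. By \eqref{eqtriple},
$$\prod_{i=0}^{m-1}\big(-\sigma(p_i,p_{i+1})\big)=\prod_{i=0}^{m-1}\sigma(p_i,q)\sigma(p_{i+1},q)=1.$$
So there is a function $\eta:\Lambda\to\{\pm1\}$, unique up to sign, with $\sigma(p,q)=-\eta(p)\eta(q)$ on every edge.

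As $\sigma$ is $W$-invariant, $\eta\circ r_\gamma=\pm\eta$ for each $\gamma\in\Phi$. By (i) and \eqref{eqsign} there is $p=(x,f)$ with $f(\gamma)\gamma^\vee(x)>0$. Then $f(r_\gamma x)=-f(\gamma)\gamma^\vee(x)<0$, so $\sigma(p,r_\gamma p)=-1$ and $\eta(r_\gamma p)=\eta(p)$. Hence $\eta$ is $W$-invariant.

Fix $p=(x,f)\in\Lambda$. Let $\cC$ be the closed convex cone generated by the vectors $y$ such that $(y,g)\in\Lambda$ and $\eta(y,g)=\eta(p)$ for some $g$. It is non-zero and $W$-stable, and $f\leq0$ on it. So it is a $W$-cone.

Now assume (ii), with the lines $\RR e_1$ and $\RR e_2$. At most two reflections are diagonal. The others have the form $e_1\mapsto te_2$, $e_2\mapsto t^{-1}e_1$, and infinitely many values of $t$ occur among the $r_\alpha$. If $r_\alpha$ and $r_\beta$ have parameters $t$ and $u$, then
$$t/u+u/t=\operatorname{tr}(r_\alpha r_\beta)=\nu(\alpha,\beta)-2\geq-2.$$
So $t$ and $u$ have the same sign unless $t=-u$. Comparing with a third parameter of different absolute value, we see that all parameters have the same sign. No $r_\alpha$ is diagonal, since conjugation by it would change $t$ to $-t$. After replacing $e_2$ by $-e_2$ if necessary, $\RR_{\geq0}e_1+\RR_{\geq0}e_2$ is a $W$-cone.
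\end{proof}

\section{Step iii: All possible bases}\label{stepiii}

A {\em presentation} of $R$ is an isomorphism $\Delta(A,\tau)/N\cong R$, with $A$ indefinite and $N\subset K_A$. We call the image of $\Pi$ in $\Phi$ a {\em base}.

\begin{prop}\label{exist}
If $R$ satisfies {\rm (T)}, then it has a presentation.
\end{prop}
\begin{proof}
Let $\cC$ be a $W$-cone, and let $\Omega\subset E^*$ be the set of functionals that are positive on $\cC\setminus\{0\}$. It is non-empty, open, convex and $W$-stable. For $\alpha\in\Phi$ the {\em mirror} $H_\alpha=\{h:h(\alpha)=0\}$ meets $\Omega$, because it contains $h+h\circ r_\alpha$ for every $h$.

The mirrors are locally finite in $\Omega$. Indeed, for a compact set $Y\subset\Omega$ there are $c_1,c_2>0$ with $c_1|v|\leq h(v)\leq c_2|v|$ for all $h\in Y$ and $v\in\cC$. If $h\in Y\cap H_\alpha$, then $h\circ r_\alpha=h$, so $|r_\alpha v|\leq(c_2/c_1)|v|$ on $\cC$. As $\cC$ spans $E$ and $r_\alpha$ preserves a lattice, only finitely many $r_\alpha$ can satisfy this.

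A {\em chamber} is a connected component of the complement of the mirrors in $\Omega$. A mirror $H_\alpha$ is a {\em wall} of a chamber $F$ if some point of $\overline F\cap\Omega$ lies on $H_\alpha$ and on no other mirror. Near such a point $r_\alpha$ exchanges the two sides of $H_\alpha$. So the chamber on the other side is $r_\alpha F$, and $H_\alpha$ is the only mirror that separates it from $F$.

Call $\alpha\in\Phi$ {\em indivisible} if $\alpha/2\notin\Phi$. By Lemma \ref{coroots}, every mirror belongs to exactly one pair $\pm\alpha$ of indivisible roots. Fix a chamber $F$. Let $\Sigma$ be the set of indivisible roots that are positive on $F$ and whose mirrors are walls of $F$.

Let $\alpha,\beta\in\Sigma$ be distinct. Since $H_\beta$ does not separate $F$ from $r_\alpha F$, the root $r_\alpha\beta$ is positive on $F$. Take $z\in\overline F\cap\Omega$ lying on the mirror $H_\beta$ only. Then $z(\alpha)>0$ and $0\leq z(r_\alpha\beta)=-\alpha^\vee(\beta)z(\alpha)$. Thus $\alpha^\vee(\beta)\leq0$.

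Next, let $\gamma$ be an indivisible root, and take $h\in F$. There are countably many subspaces $\RR h+(H\cap H')$, where $H\neq H'$ are mirrors. Each is a hyperplane through $h$, so none contains $H_\gamma$. Choose $z\in H_\gamma\cap\Omega$ outside all of them. Then no point of the segment $[h,z]$ lies on two mirrors. The segment passes through finitely many chambers $F=F_0,\dots,F_m$. Each is the reflection of the previous one in a wall, and $H_\gamma$ is a wall of $F_m$. By induction $F_i\in W_\Sigma F$ for all $i$. Hence $\gamma\in W_\Sigma\Sigma$.

By Lemma \ref{fibres}, $\Sigma$ lifts uniquely to a set $\{\beta_i\}_{i\in I}\subset R$. Put
$$A=\big(\beta_i^\vee(\beta_j)\big),\qquad\tau=\{i:2\beta_i\in R\}.$$
Then $A$ is a generalized Cartan matrix, and $a_{ij}=2(2\beta_i)^\vee(\beta_j)$ is even for $i\in\tau$. Define $\pi:\CC\Pi\to V$ by $\pi(\alpha_i)=\beta_i$. We have $\beta_i^\vee\circ\pi=\alpha_i^\vee$ and $\pi r_{\alpha_i}=r_{\beta_i}\pi$. So $\pi$ maps $\Delta(A,\tau)$ into $R$, it is compatible with the coroots, and $N=\ker\pi$ lies in $K_A$.

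By the previous paragraphs and Lemma \ref{fibres}, every root of $R$ is $w\beta_i$ or $2w\beta_i$, where $w$ is a product of the $r_{\beta_j}$. In the second case $i\in\tau$. Thus $\pi(\Delta(A,\tau))=R$. The matrix $A$ is indecomposable because $R$ is irreducible, and its rank is $\ell$. It is not of finite or affine type because $\Phi$ is infinite, so it is indefinite.
\end{proof}

\begin{lem}\label{twocones}
Let $\cC$ be a $W$-cone and $(x,f)$ a limit pair. Exactly one of $\pm x$ lies in $\cC$, and it is $x$ if $f$ takes a negative value on $\cC$. If $\cC'$ is another $W$-cone, then $\cC'$ or $-\cC'$ contains the same limit vectors as $\cC$.
\end{lem}
\begin{proof}
By \eqref{eqlim}, $-f(v)x\in\cC$ for all $v\in\cC$. The first assertion follows, since $\cC$ spans $E$ and contains no line. After changing the sign of $\cC'$, we may assume that $\cC$ and $\cC'$ share a limit vector. Then $\cC\cap\cC'$ is a $W$-cone, so it contains one of $\pm y$ for every limit vector $y$.
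\end{proof}

Conjugacy of bases is known in closely related settings: see \cite[Proposition 5.9]{K2} and \cite{MP}, and \cite{D2} for infinite index sets. Lemma \ref{twocones} gives a short proof in ours.

\begin{prop}\label{unique}
If $\Sigma$ and $\Sigma'$ are bases, then $\Sigma'=\pm w\Sigma$ for some $w\in W$.
\end{prop}
\begin{proof}
Let $\Sigma=\{\beta_i\}_{i\in I}$ have the Cartan matrix $A$. By Lemma \ref{inj} no non-trivial non-negative combination of the $\beta_i$ vanishes. So $\Phi=P\sqcup-P$, where $P=\Phi\cap\RR_{\geq0}\Sigma$ is the image of the positive roots.

The base consists of the elements of $P$ that are not sums of two or more elements of $P$. Indeed, suppose $\beta_i=\sum n_j\beta_j$ with integers $n_j\geq0$ and $\sum n_j\geq2$. If $n_i\geq1$ we get a vanishing non-negative combination. If $n_i=0$, applying $\beta_i^\vee$ gives $2\leq0$.

Choose a finite set $J\subset I$ such that $A_J$ is indecomposable and indefinite and $\{\beta_j\}_{j\in J}$ spans $E$. By (K3) the set
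$$O=\Big\{\sum_{j\in J}d_j\beta_j:\ d>0,\ A_Jd<0\Big\}$$
is non-empty, and it is open in $E$. Every $\beta_i^\vee$ is non-positive on $O$, so $WO\subset\RR_{\geq0}\Sigma$ by (K2). Take $c>0$ with $A_J^{t}c<0$. The non-zero functional $-\sum_{j\in J}c_j\beta_j^\vee$ is non-negative on $\Sigma$. So the closed convex cone $\cC_\Sigma$ generated by $WO$ is a $W$-cone.

If a limit pair $(x,f)$ comes from roots in $P$, then $f\leq0$ on $O$ by (K1). As $O$ is open, $f$ takes a negative value on it. Hence $x\in\cC_\Sigma$ by Lemma \ref{twocones}.

Define $P'$ and $\cC_{\Sigma'}$ in the same way. Replacing $\Sigma'$ by $-\Sigma'$ if necessary, we may assume that $\cC_\Sigma$ and $\cC_{\Sigma'}$ contain the same limit vectors. Then $P\setminus P'=P\cap-P'$ is finite, since a limit vector $x$ of this set would satisfy $x\in\cC_\Sigma$ and $-x\in\cC_{\Sigma'}$.

If $P\setminus P'$ is not empty, it contains some $\beta_i$. By (K1), replacing $\Sigma'$ by $r_{\beta_i}\Sigma'$ makes this set smaller. After finitely many steps $P=P'$, and so $\Sigma=\Sigma'$.
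\end{proof}

\section{Step iv: Proof of the theorems}\label{stepiv}

\subsection{Proof of Theorem \ref{thm2}}
By Lemma \ref{inj} the quotients $\Delta(A,\tau)/N$ have the stated properties, and by Proposition \ref{exist} there are no other such root data.

In a presentation $cl$ is injective on $R$, by Lemma \ref{inj}. So by Proposition \ref{unique} the set of images $\beta_i\in R$ of the simple roots is unique up to an automorphism $\pm w$ of $R$. This set determines the triple: $A$ is its Cartan matrix, $N$ is its space of linear relations, and $\tau=\{i:2\beta_i\in R\}$ by Lemma \ref{inj}.\qed

\subsection{$cl(R)$ is finite}\label{finite}
Let $R$ be an irreducible reflective system that satisfies (T) and (D), with $\Phi=cl(R)$ finite. We show that $R$ is of Kac-Moody type.

For $a\in\Phi$ let $R_a\subset R$ be the fibre over $a$, and let $L_a\subset K$ be the group generated by $R_a-R_a$. Clearly $L_{\pm wa}=L_a$ for $w\in W$. As in \cite{Sh}, we use products of two reflections from the same fibre. Let $\alpha',\alpha''\in R_a$ and $\beta\in R_b$. If $a$ is non-isotropic, then $r_{\alpha''}r_{\alpha'}\beta=\beta+a^\vee(b)(\alpha''-\alpha')$, so
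\begin{equation}\label{eqtr1}
R_b+a^\vee(b)L_a=R_b.
\end{equation}
If $a$ is isotropic, $(a,b)\neq0$ and $b-a,\,b+2a\notin\Phi$, then $r_{\alpha''}r_{\alpha'}\beta=\beta+\alpha'-\alpha''$, so
\begin{equation}\label{eqtr2}
R_b+L_a=R_b.
\end{equation}
When $\Phi$ is a GRS, \eqref{eqtr2} holds for every isotropic $a$ and every $b$ with $(a,b)\neq0$, since its hypothesis holds for one of $\pm a$.

Let $a$ be non-isotropic. The Cartan matrix of three roots in $R_a$ has all entries equal to $2$, so by (T) they are dependent over $\QQ$. Thus $L_a$ has rank at most one, and by (D) it is cyclic, possibly zero. The fibre $R_a$ is stable under $2L_a$ by \eqref{eqtr1}, and its differences generate $L_a$. So $R_a$ is a full coset of $L_a$.

\subsubsection{$\Phi$ is not of type $A(n,n)$}
We first show that all $L_a$ are cyclic, and that together they span a subspace $K_0$ of dimension at most one. If there are no isotropic roots, this follows from \eqref{eqtr1} and connectedness.

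Otherwise, by \ref{known}, $L_a$ is the same group $L$ for all isotropic $a$. There is a pair as in \eqref{eqtr2} with $b$ non-isotropic. In a GRS take any isotropic $a$ and any $b$ not orthogonal to it, and replace $b$ by $r_ab$ if $b$ is isotropic. In $BC(m,n)$ take $a=\delta_1-\eps_1$ and $b=\eps_1$. In $C(m,n)$ we may assume $m\geq2$ by symmetry, and we take the same $a$ and $b=\eps_1-\eps_2$. Hence $L\subset L_b$ is cyclic. By (F1) and \eqref{eqtr1}, $L_c\subset\QQ L$ for every non-isotropic $c$. This proves the assertion.

Next we show that $K=K_0$. The image of $R$ in $V_1=V/K_0$ maps bijectively onto $\Phi$, so $W$ acts on $V_1$ through a finite group. Averaging over this group maps $V_1$ onto $V_1^W$, and it kills every root that is $W$-conjugate to its negative. By \ref{known} we get $\dim V_1^W\leq1$, and $V_1^W=0$ unless $\Phi$ is $A(m,n)$ or $C(n)$. In those two cases $(V/K)^W\neq0$, since $A(n,n)$ is excluded. The exact sequence
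$$0\longrightarrow K/K_0\longrightarrow V_1^W\longrightarrow(V/K)^W\longrightarrow0$$
now gives $K=K_0$. So $R$ is a GRS or an AGRS, and it is of Kac-Moody type by (F2) or (F3).

\subsubsection{$\Phi=A(n,n)$, $n\geq2$}
Here $a^\vee(b)\in\{0,\pm1\}$ whenever $a$ is non-isotropic and $b\neq\pm a$. So \eqref{eqtr1} and \eqref{eqtr2} give $R_b+L_a=R_b$ for all non-orthogonal $a,b$ with $b\neq\pm a$. Hence all $L_a$ equal one cyclic group $L$, and every fibre is a coset of $L$.

Define a linear map $\pi$ on the span of $\tilde A(n,n)+\ZZ\delta$ by sending each $\alpha_i$ to a root of $R$ over its class in $A(n,n)$, and $\delta$ to a generator of $L$. Let $\beta=\alpha_i+\dots+\alpha_{j-1}$ with $i<j$. If $\pi\beta\in R$, then $r_{\pi\alpha_j}(\pi\beta)=\pi(\beta+\alpha_j)$, because the class of $\beta-\alpha_j$ is not in $\Phi$. By induction $\pi(\tilde A(n,n))\subset R$. Thus $R=\pi(\tilde A(n,n)+\ZZ\delta)$.

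\subsubsection{$\Phi=C(1,1)$}
Choose $\alpha\in R_{\eps_1-\delta_1}$, and write $R_{2\eps_1}=u+L$ and $R_{2\delta_1}=v+L'$ with $L,L'$ cyclic. Axiom (2) for $\alpha$ gives
$$R_{\eps_1+\delta_1}=(u-\alpha+L)\sqcup(v+\alpha+L').$$
By \eqref{eqtr1} this set is stable under $L$ and $L'$. So the second coset is stable under $L$ and the first under $L'$, that is, $L=L'$. Applying $-r_u$ gives $R_{\eps_1-\delta_1}=\{\alpha,u-v-\alpha\}+L$. Therefore
$$R=\pm\{-u,\ \alpha,\ v,\ \alpha-u,\ \alpha+v,\ \alpha-u+v\}+L.$$
This is the image of $\tilde A(1,1)+\ZZ\delta$ under the map that sends $\alpha_1,\alpha_2,\alpha_3$ to $-u,\alpha,v$ and $\delta$ to a generator of $L$. This map multiplies the form by $2$.

\subsection{Proof of the equivalences in Theorem \ref{thm1}}
Proposition \ref{necessity} shows that (1) implies (2). Assume (2). If $cl(R)$ is finite, (1) was proved in \ref{finite}. Otherwise $R$ has no isotropic roots by (F1), so it is a root datum and has a presentation. The pull-back of the form to $\CC\Pi$ satisfies $a_{ij}=2(\alpha_i,\alpha_j)/(\alpha_i,\alpha_i)$. So $A$ is symmetrizable, this form is the standard one up to a factor, and (1) holds.

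A subsystem generated by finitely many roots has finite rank and satisfies (D), and it inherits (S) and (T) from $R$. So (2) implies (3). Conversely, a pair violating (S), or a triple violating (T), generates an irreducible subsystem that is not of Kac-Moody type. So (3) implies (2).\qed

\subsection{Proof of the last assertion of Theorem \ref{thm1}}
If $cl(R)$ is infinite, then (S) and (T) imply (D) by (F1) and Lemma \ref{fibres}.

Suppose that (T) holds and (S) fails. By Lemma \ref{finpair} and (F1), $\Phi=cl(R)$ is infinite and has no isotropic roots. In \ref{notation}, in \eqref{eqlim} and in Lemma \ref{generic}, axiom (c) was used only through Lemma \ref{coroots} and the symmetry of orthogonality. Both are automatic for coroots defined by a form, so these results apply.

By connectedness we may scale the form to be real on $E$. Let $\Phi_+$ and $\Phi_-$ be the sets of roots of positive and of negative norm. Both are non-empty and $W$-stable, so each spans $E$.

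Suppose $\ell\geq3$. By Lemma \ref{generic} there are limit pairs $(x_i,f_i)$, $i=1,2,3$, with $f_i(x_j)\neq0$ for $i\neq j$. Each $f_i$ is a non-zero multiple of $(x_i,-)$. So the $x_i$ are isotropic and pairwise non-orthogonal, and their Gram determinant $2(x_1,x_2)(x_2,x_3)(x_3,x_1)$ is non-zero. Changing the sign of the form, we may assume that it is positive.

Choose $\gamma_i\in\Phi_+$ with $f_i(\gamma_i)\neq0$. By \eqref{eqlim}, $x_i$ is a limit of real multiples of roots in $W\gamma_i\subset\Phi_+$. Far enough along these three sequences the Gram determinant is positive, hence so is the Cartan determinant. The three values of $\nu$ tend to $+\infty$. This contradicts (T).

So $\ell=2$, and the form on $E$ is indefinite. Any two roots of positive norm then have $\nu\geq4$, and any three have Cartan determinant zero. By (T), the roots of $R$ of positive norm span a subspace $U\subset V$ of dimension at most two. For each $\gamma\in R$ there is such a root $\alpha$ with $\gamma^\vee(\alpha)\neq0$, and $\gamma$ is a multiple of $\alpha-r_\gamma\alpha\in U$. Hence $V=U$ and $\dim V=2$.\qed

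\section{Root system -- Lie structure correspondence}\label{corr}

Table \ref{table1} sorts the irreducible reflective systems of finite rank that satisfy (S), (T) and (D). The systems in the first three rows are known from \cite{M,Se,Sh,GS}. The last row comes from Theorem \ref{thm2}.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
$cl(R)$ & $\dim K$ & $R$ \\ \hline\hline
finite, not $A(n,n)$ & $0$ & roots of a finite dimensional \\
 & & Kac-Moody superalgebra \\ \hline
finite, not $A(n,n)$ & $1$ & real roots of a symmetrizable \\
 & & affine Kac-Moody superalgebra \\ \hline
$A(n,n)$, $n\geq1$ & $\leq2$ & a quotient of the real roots \\
 & & of $gl(n+1|n+1)^{(1)}$ \\ \hline
infinite & arbitrary & $\Delta(A,\tau)/N$, with $A$ symmetrizable \\
 & & and indefinite \\ \hline
\end{tabular}
\medskip
\caption{Irreducible reflective systems of Kac-Moody type.}\label{table1}
\end{center}
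\end{table}

Suppose that all roots have positive norm. Then (T) says that the Gram matrix of any three $\QQ$-independent roots has at least two positive eigenvalues. This is automatic if $K=0$ and the form on $\RR R$ has only one negative square. So Theorem \ref{thm1} includes the classical existence of simple roots for integral hyperbolic reflection groups.

This case also shows that infinite index sets cannot be avoided. By \cite{Co}, the vectors of norm $2$ in the even unimodular lattice of signature $(25,1)$ have a base indexed by the Leech lattice. By Proposition \ref{unique} they have no finite base.

\section{Further remarks}\label{further}

\subsection{Sharpness of the conditions}\label{sharp}
Let $G=(g_{ij})$ be an indecomposable symmetric integer $n\times n$ matrix with $g_{ii}\neq0$ and $2g_{ij}/g_{ii}\in\ZZ$. Give $\CC^n$ the form with Gram matrix $G$. The standard basis generates an irreducible reflective system $R(G)\subset\ZZ^n$, which satisfies (D). Consider the matrices
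$$\begin{pmatrix}2&2&2\\2&2&2\\2&2&2\end{pmatrix},\qquad
\begin{pmatrix}2&2&3\\2&2&3\\3&3&2\end{pmatrix},\qquad
\begin{pmatrix}2&3&3\\3&2&3\\3&3&2\end{pmatrix}.$$
In each case $R(G)$ satisfies (S). It violates (T), since the determinants are $0$, $0$ and $8$. Yet every irreducible subsystem generated by two roots is of Kac-Moody type, because (T) is vacuous for it. So three roots cannot be replaced by two in Theorem \ref{thm1}. The second system satisfies every axiom of an AGRS except the finiteness of $cl(R)$, so that axiom cannot simply be deleted from Shaviv's theorem.

For $G=\left(\begin{smallmatrix}2&1\\1&-2\end{smallmatrix}\right)$ the system $R(G)$ satisfies (T) and (D) but not (S). The system $\pm\alpha+\QQ\delta$, with $(\alpha,\alpha)=2$ and $0\neq\delta\in K$, satisfies (S) and (T) but not (D).

\subsection{Infinite rank}
Theorem \ref{thm1} fails in infinite rank. Take $R=\{\eps_i-\eps_j\}_{i\neq j}$ for an uncountable orthonormal family $\{\eps_i\}$. It satisfies (S), (T) and (D). In a set of roots with pairwise non-positive products, each root is non-orthogonal to at most two others. So a connected set of this kind is countable and cannot generate $R$. The local form of the theorem, however, needs neither finite rank nor (D).

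\begin{cor}
An irreducible reflective system of arbitrary rank satisfies {\rm (S)} and {\rm (T)} if and only if each of its finite subsets lies in a subsystem of finite rank and of Kac-Moody type.
\end{cor}
\begin{proof}
One direction is Proposition \ref{necessity}. For the other, enlarge the given subset to a finite connected set $X\subset R$ with at least two elements. Let $R'$ be the connected component of $R\cap\ZZ X$ that contains $X$. Then $R'=-R'$, and no element of $R'$ is orthogonal to all of $R'$. If $\alpha,\beta\in R'$ and $(\alpha,\beta)\neq0$, then $(\alpha,r_\alpha\beta)\neq0$, so $r_\alpha\beta\in R'$. As all the $r_\alpha$ are involutions, $R'$ is an irreducible subsystem. The group $\ZZ R'$ is finitely generated, so Theorem \ref{thm1} applies to $R'$.
\end{proof}

\subsection{Intersection matrices}
If $G$ is as in \ref{sharp} and has positive diagonal, then $(2g_{ij}/g_{ii})$ is a symmetrizable generalized intersection matrix in the sense of P. Slodowy. Equivalence under elementary moves is studied in \cite{PX} in the positive semidefinite case. In any signature we get the following.

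\begin{cor}
Let $G$ be as in \ref{sharp}, with positive diagonal. The standard basis can be brought by elementary moves to a basis whose Cartan matrix is a generalized Cartan matrix if and only if $R(G)$ satisfies {\rm (T)}. There is an algorithm that decides, given $G$, whether this is so.
\end{cor}
\begin{proof}
If a generalized Cartan matrix $A$ is reached, then $R(G)\cong\Delta(A,\emptyset)$, and (T) holds by Lemma \ref{necT}. Conversely, if (T) holds, then $R(G)$ is a quotient of some $\Delta(A,\tau)$ by Theorem \ref{thm1}. Lift the basis to $\Delta(A,\tau)$, apply Lemma \ref{descent}, and make the same moves in $R(G)$.

For the algorithm, run two searches in parallel: one for a sequence of moves that reaches a generalized Cartan matrix, and one for a triple in $R(G)$ that violates (T). Exactly one of them stops.
\end{proof}

\subsection{Further generalizations}
We have not classified the systems that violate (T). Those with finite $cl(R)$ are the subject of \cite{GS,Y}. Also, Theorem \ref{thm2} dispenses with symmetrizability only in the absence of isotropic roots. Non-symmetrizable Kac-Moody superalgebras with isotropic roots are not treated here.

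\end{document}
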